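\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\title{Stable finiteness of tensor products of $C^{*}$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Zh}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Av}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}

\begin{document}
\begin{abstract}
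Let $\A$ and $\B$ be unital $C^*$-algebras. We show that their minimal tensor
product has a quasitrace if and only if both factors have tracial states, or one
has a quasitrace and the other has an amenable trace. This determines when a
tensor product of simple unital $C^*$-algebras is stably finite. In particular,
such an algebra has a trace exactly when its tensor square is stably finite, and
then all of its tensor powers are stably finite.
\end{abstract}
\maketitle

\section{Introduction}

Recall (see \cite{BH}) that a \emph{quasitrace} on a unital $C^*$-algebra is
defined like a tracial state, except that linearity is required only on abelian
subalgebras. By work of Cuntz \cite{cuntz} and of Blackadar and Handelman
\cite{BH}, a simple unital $C^*$-algebra is stably finite precisely when it has a
quasitrace. Haagerup proved that quasitraces on exact $C^*$-algebras are traces
(\cite{haagerup}; see also \cite{HT}). Kaplansky's question whether this holds
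without exactness was answered in the negative by OpenAI in 2026 (see \cite{Q}
for an account). Thus there are simple, unital, stably finite $C^*$-algebras
with no tracial state.

Traces pass to tensor products, but quasitraces do not. Indeed, writing
$\otimes$ for the minimal tensor product, Haagerup showed that
$\A\otimes C^*_r(\F_\infty)$ is properly infinite whenever $\A$ has no tracial
state. This raises the problem of deciding which tensor products of stably
finite simple $C^*$-algebras are stably finite; see \cite{MR} for its history.
Haagerup's argument uses a free semicircular system in the second factor, so it
does not apply to $\A\otimes\A$, for example. Several questions about this
problem are posed in \cite{Q}. Item (iv) of that list asks whether, for each
$n\geq2$, there is a simple, unital, infinite dimensional, stably finite
$C^*$-algebra $\A$ such that $\A^{\otimes(n-1)}$ is stably finite and
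$\A^{\otimes n}$ is not.

Our main theorem solves the problem. No separability or exactness is assumed.

\begin{Thm}
\label{main}
Let $\A$ and $\B$ be unital $C^*$-algebras.
\begin{enumerate}
\item $\A\otimes\B$ has a quasitrace if and only if both $\A$ and $\B$ have
tracial states, or one of them has a quasitrace and the other has an amenable
trace.
\item If neither $\A$ nor $\B$ has a tracial state, then even the maximal tensor
product $\A\otimes_{\max}\B$ has no quasitrace.
\end{enumerate}
\end{Thm}

For instance, if $\A$ has a quasitrace but no tracial state, and $\Gamma$ is a
discrete group, then $\A\otimes C^*_r(\Gamma)$ has a quasitrace exactly when
$\Gamma$ is amenable. The question from \cite{Q} has a negative answer for every
$n\geq3$:

\begin{Cor}
\label{simple}
Let $\A$ and $\B$ be simple, unital and stably finite. Then $\A\otimes\B$ is
stably finite if and only if both factors have tracial states, or at least one
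has an amenable trace. Moreover, the following are equivalent.
\begin{enumerate}
\item $\A$ has a tracial state.
\item $\A\otimes\A$ is stably finite.
\item $\A^{\otimes n}$ is stably finite for all $n$.
\end{enumerate}
\end{Cor}

The statement about maximal tensor products applies to central sequences.
Combined with the character criterion for absorption of the Jiang--Su algebra
$\Zh$ (\cite{OAI}), it gives a criterion for absorption of $\OO_\infty$. Here
$\A_\omega$ is the ultrapower along a free ultrafilter $\omega$ on $\N$.

\begin{Cor}
\label{Oinfty}
A separable unital $C^*$-algebra $\A$ satisfies $\A\cong\A\otimes\OO_\infty$ if
and only if $\A_\omega\cap\A'$ has no tracial state.
\end{Cor}

A side result follows an idea of Hirshberg and Winter \cite{HW}. They obtained
absorption theorems by finding the structure they needed among the permutation
invariant elements of a tensor power, which they controlled through the
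character of the permutation representation. For quasitraces, the relevant
invariant elements are the averages over the tensor factors. These almost
commute, which forces every permutation invariant quasitrace on an infinite
tensor power to be linear (Proposition \ref{symmetric}). So nonlinearity cannot
be shared by infinitely many commuting copies of an algebra.

To come down to two copies we need a separate, quantitative argument. There, a
count of pairings bounds a symmetric tensor of moments (Lemma
\ref{signs}). From this bound we construct, over any $\A$ without traces, a block
diagonal matrix $T$ with four times as many columns as rows, whose kernel is very
sparse (Lemma \ref{sparse}). If $\B$ has no amenable trace, a unitary matrix over
$\B$ moves this kernel off itself, and a properly infinite matrix algebra over
$\A\otimes\B$ results.

The construction also borrows from computer science. Lemma \ref{sampler} is an
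operator form of Trevisan's extractor \cite{trevisan}, which is built on the
Nisan--Wigderson generator \cite{NW}. That this extractor tolerates quantum side
information is due to De, Portmann, Vidick and Renner \cite{DPVR}. Inequality
\eqref{uncertainty} is a simple form of the uncertainty principle with quantum
memory (cf.\ \cite{BCCRR}). We prove the versions we need directly.

Our argument does not decide whether $\A\otimes_{\max}\B$ has a quasitrace when
$\A$ has a quasitrace but no trace, and $\B$ has traces but no amenable one.

\section{Preliminaries}

All $C^*$-algebras are nonzero and unital, and subalgebras contain the unit. We
write $M_{k\times l}(\A)$ for the matrices over $\A$ with $k$ rows and $l$
columns, and $\Av_x$ for the average over a finite set.

By a quasitrace we always mean a normalized $2$-quasitrace. This is a map
$\tau:\A\to\C$ with $\tau(1)=1$ and $\tau(a^*a)=\tau(aa^*)\geq0$, which is linear
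on abelian subalgebras, satisfies $\tau(a+ib)=\tau(a)+i\tau(b)$ for self-adjoint
$a,b$, and extends to $M_2(\A)$ with the same properties, apart from the
normalization. We use the following facts from \cite{BH} (see also
\cite[Section 3]{haagerup}). A quasitrace extends to every $M_n(\A)$, with
$\tau(1_n)=n$. It is order preserving on self-adjoint elements, and hence norm
continuous. The set $\{a\mid\tau(a^*a)=0\}$ is a closed ideal, and $\tau$
descends to a quasitrace on the quotient.

\begin{Thm}[\cite{cuntz}, \cite{BH}]
\label{existence}
$\A$ has no quasitrace if and only if $M_N(\A)$ is properly infinite for some
$N$, that is, if and only if there are $N$ and $W\in M_{N\times2N}(\A)$ with
$W^*W=1$. A simple $C^*$-algebra has a quasitrace if and only if it is stably
finite.
\end{Thm}

\begin{Lemma}[\cite{haagerup}, Lemma 2.1]
\label{tuple}
$\A$ has no tracial state if and only if there are $a_1,\dots,a_k\in\A$ with
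$\sum_ja_j^*a_j=1$ and $\|\sum_ja_ja_j^*\|<1$.
\end{Lemma}

Given $\B\subseteq\Ch$, a state $\sigma$ on $\Ch$ and a unitary $u\in\B$, put
$\sigma^u(c)=\sigma(u^*cu)$. We call $\sigma$ \emph{$\B$-central} if
$\sigma^u=\sigma$ for all such $u$. A tracial state on $\B\subseteq B(H)$ is
\emph{amenable} if it extends to a $\B$-central state on $B(H)$. This does not
depend on the faithful representation. We denote the normalized trace of a matrix
algebra by $\tr$, and write $\|y\|_2=\tr(y^*y)^{1/2}$.

\begin{Thm}[\cite{BO}, Theorem 6.2.7]
\label{amenable}
If $\B$ has an amenable trace, then there is a net of unital completely positive
maps $\varphi_i:\B\to M_{k_i}$ such that
$\|\varphi_i(bb')-\varphi_i(b)\varphi_i(b')\|_2\to0$ for all $b,b'\in\B$.
\end{Thm}

The absence of central states will be used through the following form of a
standard spectral gap argument.

\begin{Lemma}
\label{gap}
Suppose that $\B\subseteq\Ch$ and that $\Ch$ has no $\B$-central state. Then there
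is $\gamma>0$ with the following property. For all sufficiently large $n$ there
are unitaries $u_v\in\B$, $v\in\{0,1\}^n$, such that
$$
\Av_v\Big(1-\tfrac12\|\sigma^{u_v}-\sigma'\|\Big)\leq2^{-\gamma n}
$$
for all states $\sigma,\sigma'$ on $\Ch$.
\end{Lemma}

\begin{proof}
Put $\Ch^{**}$ in standard form, with modular conjugation $J$ (see
\cite{standard}). Each state $\sigma$ on $\Ch$ is given by a unique unit vector
$\zeta_\sigma$ in the positive cone. The formula $\pi(u)=uJuJ$ defines a unitary
representation of the unitary group of $\B$, and
$\pi(u)\zeta_\sigma=\zeta_{\sigma^u}$. The Powers--St{\o}rmer inequality
$\|\zeta_\sigma-\zeta_{\sigma'}\|^2\leq\|\sigma-\sigma'\|$ gives
\begin{equation}
\label{PS}
1-\tfrac12\|\sigma^u-\sigma'\|\leq\lb\pi(u)\zeta_\sigma,\zeta_{\sigma'}\rb .
\end{equation}

The representation $\pi$ has no net of almost invariant unit vectors, since a
cluster point of the associated vector states would be $\B$-central. So there is
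a finite list of unitaries $w_1=1,w_2,\dots,w_{2^r}$ in $\B$ such that
$\max_j\|\pi(w_j)\zeta-\zeta\|$ is bounded away from $0$ on unit vectors $\zeta$.
For unit vectors $\zeta_j$ we have
$\|\Av_j\zeta_j\|^2=1-\frac12\Av_{i,j}\|\zeta_i-\zeta_j\|^2$. Hence
$\rho=\|\Av_j\pi(w_j)\|<1$.

Let $(u_v)$ list the products of $\lfloor n/r\rfloor$ of the $w_j$, with each
word repeated equally often. Then
$\|\Av_v\pi(u_v)\|\leq\rho^{\lfloor n/r\rfloor}$, and the lemma follows from
\eqref{PS}.
\end{proof}

\begin{Rmk}
\label{reduction}
The two tensor products can be treated together. Consider a $C^*$-algebra $\E$
with subalgebras $\A$ and $\B\subseteq\Ch$ such that
\begin{itemize}
\item[($*$)] $\A$ commutes with $\Ch$, $\A$ has no tracial state, and $\Ch$ has
no $\B$-central state.
\end{itemize}
If $\A$ has no tracial state and $\B\subseteq B(H)$ has no amenable trace, then
($*$) holds with $\Ch=B(H)$ and $\E=\A\otimes B(H)$, and
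$C^*(\A,\B)=\A\otimes\B$. If neither algebra has a tracial state, then ($*$)
holds with $\Ch=\B$ and $\E=\A\otimes_{\max}\B$. Our main task is therefore to
show that ($*$) rules out quasitraces on $C^*(\A,\B)$.
\end{Rmk}

\section{Proof of the main theorem}

We begin with the statement about infinitely many factors. It is not used later,
but it shows the phenomenon in its simplest form. The averages in its proof are
familiar from the theory of symmetric states (\cite{stormer}).

\begin{Prop}
\label{symmetric}
Let $\tau$ be a quasitrace on the minimal or maximal infinite tensor power $\D$
of $\A$. If $\tau$ is invariant under finite permutations of the factors, then
$\tau$ is a trace.
\end{Prop}

\begin{proof}
Let $a,b$ be self-adjoint elements supported in the first $r$ factors. Divide the
factors into consecutive blocks of length $r$. Let $a^{(j)},b^{(j)}$ be the
copies of $a,b$ in the $j$th block, and put
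$$
a_N=\frac1N\sum_{j=1}^Na^{(j)},\qquad b_N=\frac1N\sum_{j=1}^Nb^{(j)} .
$$
Elements of different blocks commute. Therefore $\tau(a_N)=\tau(a)$,
$\tau(b_N)=\tau(b)$, $\tau(a_N+b_N)=\tau(a+b)$, and
$\|[a_N,b_N]\|\leq2\|a\|\|b\|/N$.

Consider the quasitrace $(c_N)\mapsto\lim_\omega\tau(c_N)$ on
$\ell^\infty(\N,\D)$. The sequences $(a_N)$ and $(b_N)$ commute modulo its null
ideal, so $\tau(a+b)=\tau(a)+\tau(b)$. By continuity, $\tau$ is linear.
\end{proof}

The signs in the next lemma are those of \cite{ABI}. The symmetric functions
appearing in the proof show that a sample space of size about $|I|^p$ suffices,
where the obvious construction would use $|I|^{2p}$. This saving is essential
for us.

\begin{Lemma}
\label{signs}
Let $p,r\in\N$, let $I$ be a nonempty set with $|I|<2^r$, and let
$\Omega=\{0,1\}^{rp}$. There are functions $\eps_w:\Omega\to\{\pm1\}$, $w\in I$,
with the following properties.
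\begin{enumerate}
\item $\Av_z\prod_{w\in S}\eps_w(z)=0$ whenever $S\subseteq I$ and
$1\leq|S|\leq2p$.
\item For all self-adjoint contractions $c_w$, $w\in I$, in a $C^*$-algebra,
$$
\Av_z\big(\Av_w\,\eps_w(z)c_w\big)^{2p}\leq(p/|I|)^p .
$$
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $K$ be the field with $2^r$ elements, with trace $\mathrm{Tr}:K\to\F_2$.
Identify $I$ with a subset of $K\setminus\{0\}$ and $\Omega$ with $K^p$, and set
$$
\eps_w(z)=(-1)^{\mathrm{Tr}(z_1w+z_2w^3+\cdots+z_pw^{2p-1})} .
$$
The trace form is nondegenerate, so the average in (1) is zero unless the power
sums $s_j=\sum_{w\in S}w^j$ vanish for all odd $j<2p$. Since $s_{2j}=s_j^2$, they
would then vanish for $j=1,\dots,2p$. This is impossible, because the Vandermonde
matrix $(w^j)_{w\in S,\,1\leq j\leq|S|}$ is invertible.

For (2), consider the symmetric tensor in $(\C^I)^{\otimes2p}$ with entries
$$
\mu(w_1,\dots,w_{2p})=\Av_z\,\eps_{w_1}(z)\cdots\eps_{w_{2p}}(z) .
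$$
The left hand side of (2) equals
$|I|^{-2p}\sum\mu(w_1,\dots,w_{2p})\,c_{w_1}\cdots c_{w_{2p}}$. By (1), an entry
of $\mu$ is $1$ if every element of $I$ occurs an even number of times in the
tuple, and is $0$ otherwise. In the first case the tuple is fixed by some
involution $g\in S_{2p}$ without fixed points.

The number of tuples fixed by $g$ is the value at $g$ of the character of the
permutation representation on $(\C^I)^{\otimes2p}$. As in \cite[Lemma 3.1]{HW},
this is $|I|$ raised to the number of cycles of $g$, which here gives $|I|^p$.
There are $1\cdot3\cdots(2p-1)\leq p^p$ such involutions. So the sum has at most
$p^p|I|^p$ nonzero terms, each of norm at most $1$.
\end{proof}

Next we show that an average of $2^m$ operators can be sampled at only
$2^{m^{2/3}}$ places. The samples depend on a parameter $z$, and the sum of the
errors over all $z$ is bounded by a small power of the number of parameters.

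\begin{Lemma}
\label{sampler}
Let $s$ be a prime. Put $m=s^3$, $n=(s+1)m$, $X=\{\pm1\}^m$ and
$\Omega=\{0,1\}^n$. There are a set $Y$ with $|Y|=2^{s^2}$ and a map
$f:\Omega\times Y\to X$ with the following property. For all positive
contractions $b_x$, $x\in X$, in a $C^*$-algebra $\D$, there are positive
elements $h_z\in\D$, $z\in\Omega$, such that
$$
\Av_y\,b_{f(z,y)}\leq\Av_x\,b_x+\tfrac1{36}+h_z
\qquad\text{and}\qquad
\sum_zh_z\leq(2^{16}s^9)^m .
$$
\end{Lemma}

\begin{proof}
Let $I=\{0,1\}^{\F_s}$. Take the functions $\eps_w$ on $\Omega$ given by Lemma
\ref{signs} with $r=s+1$ and $p=m$, and note that $|\Omega|=(2|I|)^m$. Let
$g_1,\dots,g_m$ be the polynomials of degree at most $2$ over $\F_s$. Put
$Y=\{0,1\}^{\F_s\times\F_s}$. For $y\in Y$, define $y_i\in I$ by
$y_i(t)=y(t,g_i(t))$, and set
$$
f(z,y)=\big(\eps_{y_1}(z),\dots,\eps_{y_m}(z)\big) .
$$

Let $b^{(i)}(x_1,\dots,x_i)$ be the average of $b_x$ over the last $m-i$
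coordinates. The elements
$$
c_i(x_1,\dots,x_{i-1})=\tfrac12\big(b^{(i)}(x_1,\dots,x_{i-1},1)
-b^{(i)}(x_1,\dots,x_{i-1},-1)\big)
$$
are self-adjoint contractions, and $b^{(i)}-b^{(i-1)}=x_ic_i$. Summing over $i$
gives
\begin{equation}
\label{telescope}
\Av_y\,b_{f(z,y)}-\Av_x\,b_x=\sum_{i=1}^m\Av_y\,\eps_{y_i}(z)\,
c_i\big(\eps_{y_1}(z),\dots,\eps_{y_{i-1}}(z)\big) .
\end{equation}

Fix $i$. Write $y=(w,y')$, where $w=y_i$ and $y'$ is the restriction of $y$ to the
complement of the graph of $g_i$. For $j<i$, the element $y_j$ depends on $w$ only
through the coordinates $w(t)$ with $g_j(t)=g_i(t)$. There are at most two such
coordinates. Let $\Theta_i$ be the set of maps $\theta:I\to\{\pm1\}^{i-1}$ whose
$j$th component depends only on these coordinates, for each $j<i$. There are $16$
functions of two bits, so $|\Theta_i|\leq16^m$. For $\theta\in\Theta_i$, put
$$
F_{i,\theta}(z)=\Av_w\,\eps_w(z)\,c_i(\theta(w)) .
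$$
By Lemma \ref{signs}(2),
\begin{equation}
\label{moment}
\sum_zF_{i,\theta}(z)^{2m}\leq|\Omega|\,(m/|I|)^m=(2m)^m .
\end{equation}

For fixed $z$ and $y'$, the map $w\mapsto(\eps_{y_j}(z))_{j<i}$ belongs to
$\Theta_i$. So the $i$th summand in \eqref{telescope} is a convex combination of
the self-adjoint elements $F_{i,\theta}(z)$, $\theta\in\Theta_i$. Let
$\kappa=1/(36m)$. Since $t\leq\kappa+\kappa^{1-2m}t^{2m}$ for all real $t$, this
summand is at most $\kappa+\kappa^{1-2m}\sum_\theta F_{i,\theta}(z)^{2m}$. Hence
the first required inequality holds with
$$
h_z=\kappa^{1-2m}\sum_{i=1}^m\sum_{\theta\in\Theta_i}F_{i,\theta}(z)^{2m} .
$$
Finally, \eqref{moment} gives
$$
\sum_zh_z\leq m\kappa\,(36m)^{2m}\,16^m\,(2m)^m\leq(2^{16}m^3)^m=(2^{16}s^9)^m .
$$
\end{proof}

We can now construct the matrix described in the introduction. Its diagonal
blocks are the $T_z$ below.

\begin{Lemma}
\label{sparse}
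Suppose that $\A$ has no tracial state, and let $\eta>0$. For arbitrarily large
$n$ there are $d\in\N$ and, for $z\in\{0,1\}^n$, matrices
$T_z\in M_{d\times4d}(\A)$ and positive elements $G_z,h_z\in M_{4d}(\A)$ such that
$$
1-T_z^*T_z\leq G_z\leq1,\qquad G_z\leq\tfrac1{18}+h_z,\qquad
\sum_zh_z\leq2^{\eta n} .
$$
\end{Lemma}

\begin{proof}
Let $s$ be a large prime, and let $m,n,X,Y,f$ be as in Lemma \ref{sampler}. Put
$d=|Y|=2^{s^2}$ and $D=4d$.

Fix a $k$-tuple as in Lemma \ref{tuple}, and let $\delta<1$ be the norm appearing
there. Let $t$ be the least positive integer with $2D\delta^t\leq36^{-2}$, so that
$t=O(s^2)$. The products of length $t$ of the members of the tuple form a family
$(a_j)_{j\in\Lambda}$, with $|\Lambda|=k^t$, such that
$$
\sum_ja_j^*a_j=1,\qquad\sum_ja_ja_j^*\leq\delta^t .
$$
Apply Lemma \ref{signs} with $p=2$ to the set $\{1,\dots,D\}\times\Lambda$. We may
take $r=O(s^2)$, so $2r\leq s^3=m$ when $s$ is large. Using the first $2r$
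coordinates of $X$, we obtain signs $\eps_{(i,j)}(x)$, $x\in X$, such that any
product of between one and four distinct ones has average zero.

Let $R_x\in M_{1\times D}(\A)$ be the row whose $i$th entry is
$\sum_j\eps_{(i,j)}(x)a_j$. For $\alpha=(i,j)$ and $\beta=(i',j')$, put
$v_{\alpha\beta}=e_{ii'}\otimes a_j^*a_{j'}\in M_D(\A)$. Then
$v_{\alpha\beta}^*=v_{\beta\alpha}$ and $\sum_\alpha v_{\alpha\alpha}=1$. So
$$
R_x^*R_x-1=\sum_{\{\alpha,\beta\}}\eps_\alpha(x)\eps_\beta(x)\,
(v_{\alpha\beta}+v_{\alpha\beta}^*),
$$
where the sum is over unordered pairs of distinct indices. Squaring, averaging,
and using $(v+v^*)^2\leq2(vv^*+v^*v)$, we get
$$
\Av_x(R_x^*R_x-1)^2=\sum_{\{\alpha,\beta\}}(v_{\alpha\beta}+v_{\alpha\beta}^*)^2
\leq2\sum_{\alpha,\beta}v_{\alpha\beta}v_{\alpha\beta}^*
\leq2D\delta^t\leq36^{-2} .
$$
Let $b_x=(1-R_x^*R_x)_+$. This is a positive contraction, and
$b_x^2\leq(R_x^*R_x-1)^2$. Since $(\Av_xb_x)^2\leq\Av_xb_x^2$, we have
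$\Av_xb_x\leq\frac1{36}$.

Let $T_z$ be the matrix with rows $d^{-1/2}R_{f(z,y)}$, $y\in Y$, and let
$G_z=\Av_y\,b_{f(z,y)}$. Then
$$
1-T_z^*T_z=\Av_y\big(1-R_{f(z,y)}^*R_{f(z,y)}\big)\leq G_z\leq1 .
$$
Lemma \ref{sampler} provides positive $h_z$ with $G_z\leq\frac1{18}+h_z$ and
$\sum_zh_z\leq(2^{16}s^9)^m$. As $n=(s+1)m$, the last bound is at most
$2^{\eta n}$ once $16+9\log_2s\leq\eta(s+1)$.
\end{proof}

\begin{Prop}
\label{commuting}
Suppose that $\A$ and $\B\subseteq\Ch$ are subalgebras of $\E$ satisfying
condition $(*)$ of Remark \ref{reduction}. Then $C^*(\A,\B)$ has no quasitrace.
\end{Prop}

\begin{proof}
Take $\gamma$ from Lemma \ref{gap}, and apply Lemma \ref{sparse} with
$\eta=\gamma/4$. Choose $n$ so large that the unitaries $u_v$ of Lemma \ref{gap}
exist and
\begin{equation}
\label{choice}
18\sqrt2\cdot2^{-\gamma n/4}<\tfrac13 .
\end{equation}
Let $\Omega=\{0,1\}^n$, and let
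$\Phi=2^{-n/2}\big((-1)^{v\cdot z}\big)_{v,z\in\Omega}$ be the Fourier matrix,
which is a self-adjoint unitary. Define matrices over $C^*(\A,\B)$ by
$$
T=\bigoplus_{z\in\Omega}T_z,\qquad
V=(\Phi\otimes1_{4d})\Big(\bigoplus_{v\in\Omega}1_{4d}\otimes u_v\Big)
(\Phi\otimes1_{4d}),
$$
and put $S=T^*T+V^*T^*TV$. It suffices to show that $S$ is invertible. Indeed,
$$
W=\begin{pmatrix}T\\TV\end{pmatrix}S^{-1/2}
$$
is then a matrix over $C^*(\A,\B)$ with $N=2^{n+1}d$ rows and $2N$ columns, and
$W^*W=1$, so Theorem \ref{existence} applies.

Suppose that $S$ is not invertible. Then some state on $M_{2N}(\E)$ vanishes on
$S$. Its GNS construction gives a representation of $\E$ on a Hilbert space $H$
and a unit vector $\xi_0\in\ell^2(\Omega)\otimes\C^{4d}\otimes H$ with
$$
T\xi_0=TV\xi_0=0 .
$$
We work in this representation. Let $P_z$ be the spectral projection of $h_z$ for
$(\frac1{18},\infty)$, acting on $\C^{4d}\otimes H$, and let $P=\bigoplus_zP_z$.
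Each $P_z$ commutes with $\Ch$, and
$$
\sum_zP_z\leq18\sum_zh_z\leq L,\qquad\text{where }L=18\cdot2^{\gamma n/4} .
$$
We shall obtain incompatible bounds on $\|PVP\|$.

For the lower bound, let $G=\bigoplus_zG_z$. If $\xi$ is a unit vector with
$T\xi=0$, then $1-T^*T\leq G\leq1$ implies $G\xi=\xi$. Also
$(1-P)G(1-P)\leq\frac1{18}+\frac1{18}$. Hence
$$
\|(1-P)\xi\|=\|(1-P)G^{1/2}\xi\|\leq\tfrac13 .
$$
Applying this to $\xi_0$ and to $V\xi_0$ gives
\begin{equation}
\label{lower}
\|PVP\|\geq\|V\xi_0\|-\|(1-P)V\xi_0\|-\|PV(1-P)\xi_0\|\geq\tfrac13 .
\end{equation}

For the upper bound, let $\xi=(\xi_z)_z$ be a unit vector in the range of $P$.
Define a state on $\Ch$ by $\sigma(c)=\sum_z\lb c\xi_z,\xi_z\rb$, and put
$\hat\xi_v=2^{-n/2}\sum_z(-1)^{v\cdot z}\xi_z$. For $c\in\Ch$ we have
$c\xi_z=P_zc\xi_z$. The row $\big((-1)^{v\cdot z}P_z\big)_z$ has norm at most
$L^{1/2}$, and so
\begin{equation}
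\label{uncertainty}
\|c\hat\xi_v\|^2\leq2^{-n}L\sum_z\|c\xi_z\|^2=2^{-n}L\,\sigma(c^*c) .
\end{equation}
Let $\xi'$ be a second unit vector in the range of $P$, with associated state
$\sigma'$. For a positive contraction $q\in\Ch$,
$$
\lb u_v\hat\xi_v,\hat\xi'_v\rb=\lb q^{1/2}u_v\hat\xi_v,q^{1/2}\hat\xi'_v\rb
+\lb(1-q)^{1/2}u_v\hat\xi_v,(1-q)^{1/2}\hat\xi'_v\rb .
$$
Applying \eqref{uncertainty} to all four vectors on the right, we find
\begin{align*}
|\lb u_v\hat\xi_v,\hat\xi'_v\rb|
&\leq2^{-n}L\big(\sigma^{u_v}(q)^{1/2}+\sigma'(1-q)^{1/2}\big)\\
&\leq2^{-n}L\sqrt2\,\big(1-(\sigma'-\sigma^{u_v})(q)\big)^{1/2} .
\end{align*}
The functional $\sigma'-\sigma^{u_v}$ is self-adjoint and vanishes at $1$, so its
supremum over positive contractions is $\frac12\|\sigma'-\sigma^{u_v}\|$. We
optimize over $q$ separately for each $v$, and sum. By concavity of the square
root and Lemma \ref{gap},
\begin{align*}
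|\lb V\xi,\xi'\rb|=\Big|\sum_v\lb u_v\hat\xi_v,\hat\xi'_v\rb\Big|
&\leq L\sqrt2\,\Big(\Av_v\big(1-\tfrac12\|\sigma^{u_v}-\sigma'\|\big)\Big)^{1/2}\\
&\leq18\sqrt2\cdot2^{-\gamma n/4} .
\end{align*}
By \eqref{choice}, $\|PVP\|<\frac13$, which contradicts \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (2) follows from Remark \ref{reduction} and Proposition \ref{commuting}.

For part (1), suppose first that $\A\otimes\B$ has a quasitrace. By restriction,
so do $\A$ and $\B$. If one of them, say $\A$, has no tracial state, then $\B$
must have an amenable trace, again by Remark \ref{reduction} and Proposition
\ref{commuting}.

The converse is elementary. If both factors have tracial states, take their
product. Assume instead that $\A$ has a quasitrace and $\B$ has an amenable trace,
but that $\A\otimes\B$ has no quasitrace. Approximating the matrix $W$ of Theorem
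\ref{existence}, we find a finite sum $W_0=\sum_ja_j\otimes b_j$, with
$a_j\in M_{N\times2N}(\A)$ and $b_j\in\B$, such that $W_0^*W_0\geq\frac12$. Choose
$\kappa>0$ with $\kappa\sum_{j,l}\|a_j\|\|a_l\|\leq\frac14$. By Theorem
\ref{amenable}, there is a unital completely positive map $\varphi:\B\to M_k$ such
that the matrices
$$
y_{jl}=\varphi(b_j^*b_l)-\varphi(b_j)^*\varphi(b_l)
$$
satisfy $\tr(\sum_{j,l}y_{jl}^*y_{jl})<\kappa^2/2$. Let $e$ be the spectral
projection of $\sum_{j,l}y_{jl}^*y_{jl}$ for $[0,\kappa^2]$. Then
$\tr(e)>\frac12$, and $\|y_{jl}e\|\leq\kappa$ for all $j,l$. With
$W_1=\sum_ja_j\otimes\varphi(b_j)e$, we get
\begin{align*}
W_1^*W_1&=(1\otimes e)\Big((\id\otimes\varphi)(W_0^*W_0)
-\sum_{j,l}a_j^*a_l\otimes y_{jl}\Big)(1\otimes e)\\
&\geq\tfrac14(1\otimes e).
\end{align*}
So the projection $1_{2N}\otimes e$ is subequivalent to $1_N\otimes1_k$ in
matrices over $\A$. Applying a quasitrace of $\A$ gives $2Nk\,\tr(e)\leq Nk$, a
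contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{simple}]
Minimal tensor products of simple $C^*$-algebras are simple. By Theorem
\ref{existence}, each algebra in the statement is therefore stably finite exactly
when it has a quasitrace. The first assertion is now Theorem \ref{main}(1). Taking
$\B=\A$ shows that (2) implies (1). Product traces show that (1) implies (3), and
(3) contains (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{Oinfty}]
By \cite[Theorem 7.2.2]{rordam-book}, $\A$ absorbs $\OO_\infty$ (respectively
$\Zh$) if and only if $\OO_\infty$ (respectively $\Zh$) embeds unitally into
$\A_\omega\cap\A'$. As $\OO_\infty$ has no tracial state, one implication follows.

Suppose that $\A_\omega\cap\A'$ has no tracial state. By Lemma \ref{tuple}, it has
a separable subalgebra $\D$ with no tracial state. It also has no characters,
which by the main theorem of \cite{OAI} is equivalent to $\A\cong\A\otimes\Zh$. So
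it contains $\Zh$ unitally. By a result of Kirchberg (see
\cite[Proposition 2.2]{KR}), a separable subalgebra of $\A_\omega\cap\A'$ embeds
unitally into the relative commutant of any given separable subalgebra of
$\A_\omega$. We thus obtain a unital homomorphism
$$
\E=(\D\otimes_{\max}\D)\otimes\Zh\to\A_\omega\cap\A' .
$$
By Theorems \ref{main}(2) and \ref{existence}, $M_N(\E)$ is properly infinite for
some $N$. Hence $(N+1)\cdot2[1]\leq N[1]$ in the Cuntz semigroup of $\E$. This
semigroup is almost unperforated because $\E$ absorbs $\Zh$
(\cite[Theorem 4.5]{rordam-Z}), so $2[1]\leq[1]$. Thus $\E$ is properly infinite,
and so is $\A_\omega\cap\A'$, which therefore contains $\OO_\infty$ unitally.
\end{proof}

\end{document}
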